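# Exact Gravitational Waves of Arbitrary Amplitude in Non-minimal Matter–Geometry Coupling Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact standing gravitational waves of arbitrary amplitude, with full backreaction, in four cosmological models with non-minimal matter–geometry coupling, and determine their late-time evolution. For $f(Q,T)=\mu Q^{n+1}+\nu T$ with $n>0$, the classification covers every linear equation of state. A wave can freeze, decay at the linear rate, lock to the fluid, or grow without bound. In the locked regime the linear damping law fails for every non-zero amplitude, and the phase velocity tends to a universal value above one. In an open parameter range where linear waves decay, almost every exact wave grows. In the non-minimally coupled scalar theory, the usual accelerating background attracts only a null set of data. When the coupling dominates instead, waves oscillate forever for $2<\alpha<1+\sqrt{3/2}$ and freeze for larger $\alpha$.

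## 1. Introduction

The accelerated expansion of the universe has motivated many theories in which matter couples directly to geometry. Examples are the scalar model of Nojiri and Odintsov [2], $f(R,T)$ gravity [3], $f(R,T_{\mu\nu}T^{\mu\nu})$ gravity [4], and $f(Q,T)$ gravity [5], where non-metricity replaces curvature.

Gravitational waves can test such couplings [6]. Azizi, Borhani and Haghshenas [1] placed a standing test wave on flat FRW backgrounds of these four models, and concluded that its amplitude and frequency decay in all of them. In linear perturbation theory, short waves in $f(Q)$ and $f(Q,T)$ gravity travel at the speed of light with amplitude proportional to $1/(a\sqrt{|f_Q|})$ [7, 8]. The same equation underlies recent pulsar-timing constraints [9]. Ky et al. [10] recently found both freezing and decay of linear waves in an $f(R,T)$ model. All these treatments neglect backreaction.

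In general relativity (GR), an exact circularly polarized standing wave is a Bianchi VII$_0$ space-time [11]. Wainwright, Hancock and Uggla [12] and Nilsson, Hancock and Wainwright [13] determined its late-time behavior for fluids with $2/3<\gamma<2$, including a bifurcation at $\gamma=4/3$. These are the closest earlier results, and we borrow their strategy of combining a monotone function with averaging. The anisotropic $f(Q)$ cosmologies of [14, 15] are of Bianchi type I and contain no wave.

Here we treat the nonlinear problem in the four models of [1]. The main results are Theorems 1 and 2. For $n=0$, Theorem 1 reduces to the GR results just cited. To our knowledge, its case $n>0$ and Theorem 2 are new. The difficulty for $n>0$ is that $f_Q$ oscillates with the wave, so the wave can stay anharmonic even as its strain tends to zero.

Section 2 derives the exact wave equation. Section 3 reviews and reduces the models, Section 4 determines the waveforms, and Section 5 concludes.

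## 2. Exact Gravitational Wave Equation in an Expanding Universe

Consider the metric

$$
ds^2=-N^2dt^2+a_\parallel^2dx^2+a_\perp^2\Big\{\cosh h\,(dy^2+dz^2)+\sinh h\,\big[\cos kx\,(dy^2-dz^2)+2\sin kx\,dy\,dz\big]\Big\},\tag{1}
$$

where $a_\parallel=ae^{-2B}$, $a_\perp=ae^{B}$, $k>0$, and $N,a,B,h$ depend on $t$. For $h=B=0$ it is flat FRW, and to first order in $h$ it is a transverse-traceless standing wave. A transverse coordinate circle is an ellipse of axis ratio $e^{|h|}$. A dot denotes $N^{-1}d/dt$, and $H=\dot a/a$. In non-metricity theories we use the flat connection that vanishes in these coordinates, as in [1, 5].

The metric is invariant under:

- translations in $y$ and $z$;
- the screw motions $x\to x+x_0$, $y+iz\to e^{ikx_0/2}(y+iz)$;
- rotations by $\pi$ about the coordinate axes.

These maps are affine, so they also preserve the connection. They act transitively on each slice, and the rotations force every invariant symmetric tensor to be diagonal at the origin. The metric field equations thus have four independent components, which are the variations with respect to $N,a,B,h$. No spatial boundary terms occur, because the fields are periodic. **Solutions of the reduced equations therefore solve all the metric field equations.**

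The extrinsic curvature has eigenvalues $H-2\dot B$ and $H+\dot B\pm\dot h/2$. If $\mathsf M$ is the unimodular matrix in the braces of (1), the spatial curvature is $-\mathrm{tr}(\mathsf M^{-1}\partial_x\mathsf M)^2/(4a_\parallel^2)=-V$, with $V$ given below. Also $\sqrt{-g}(R+Q)$ is the divergence of $-(-g)^{-1/2}\partial_\nu(-g\,g^{\mu\nu})$, which has only a time component. The Gauss equation then gives

$$
Q=6H^2-6\dot B^2-\tfrac12\dot h^2+V,\qquad V=\frac{k^2\sinh^2h}{2a_\parallel^2},\qquad R=-Q+6\dot H+18H^2 .\tag{2}
$$

Let the Lagrangian $f$ be any function of $R$ (or $Q$) and of scalars built from comoving isotropic matter, and put $F=f_R$ (or $F=-f_Q$). A variation of $h$ is spatial and trace-free, so the matter terms drop out. We obtain

$$
\big(a^3F\dot h\big)^{\displaystyle\cdot}+a^3F\,\frac{k^2}{a_\parallel^2}\sinh h\cosh h=0 .\tag{3}
$$

Its linearization is the standard equation $\ddot h+(3H+\dot F/F)\dot h+k^2h/a^2=0$. The test-wave equation of [1] differs from this one. It treats a tensor component as a scalar under $\Box$, and at $k=0$ it does not admit the constant strain produced by rescaling the coordinates. We therefore compare our results with the standard equation.

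## 3. The Non-minimally Coupled Models and Their Reduction

### 3.1 Non-minimally coupled scalar theory

In suitable units the Lagrangian is $R+R^\alpha\mathcal L_d$ [2]. Following [1], we take $\alpha>2$ or $\alpha<-1$, for which the background $a\propto|t|^{(\alpha+1)/3}$ accelerates. We work on its branch, where $R>0$ and $\mathcal L_d=\frac12\mathrm{sgn}(\alpha)\dot\phi^2\ne0$. The reversed sign for $\alpha<-1$ is needed for this background to exist, since otherwise the constant $a_0^6$ of [1] is negative.

Here $F=1+\alpha R^{\alpha-1}\mathcal L_d>1$. The scalar equation makes $a^3R^\alpha\dot\phi$ constant, so

$$
R\propto[a^6(F-1)]^{-1/(\alpha+1)} .\tag{4}
$$

Treat $F$ as an auxiliary field and eliminate the cyclic variable $\phi$ by Routh's method. The reduced Lagrangian becomes

$$
\tfrac12Na^3\big[FR-(1+\alpha^{-1})(F-1)R_0\big],
$$

where $R_0(a,F)$ is the right side of (4). Now pass to the metric $Fg_{\mu\nu}$, as in [2]. This leaves $h$ and $B$ unchanged. With $F=e^{2\sigma}$, $\tilde a=a\sqrt F$ and all quantities taken in the new frame,

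$$
L=-\tilde N\tilde a^3\Big[\tfrac12\tilde Q-3\dot\sigma^2+\rho_0\tilde a^{-3\gamma_e}W\Big],\qquad W=\big[F^{1-2\alpha}(F-1)^\alpha\big]^{\frac1{\alpha+1}},\qquad\gamma_e=\frac2{\alpha+1},\tag{5}
$$

where $\rho_0>0$ is a constant.

### 3.2 $f(R,T)$ gravity

In the other three models, matter is a comoving fluid with $p=(\gamma-1)\rho$. For $f=R+2\lambda T$, the Einstein tensor equals $(\kappa^2+2\lambda)T_{\mu\nu}+\lambda(T-2p)g_{\mu\nu}$ [3]. This is an effective perfect fluid with $p_e=(\gamma_e-1)\rho_e$, where

$$
\rho_e=[\kappa^2+\lambda(4-\gamma)]\rho,\qquad\gamma_e=\frac{\gamma(\kappa^2+2\lambda)}{\kappa^2+\lambda(4-\gamma)} .\tag{6}
$$

### 3.3 $f(R,T_{\mu\nu}T^{\mu\nu})$ gravity

For $f=R/2\kappa^2+\beta\sqrt{T_{\mu\nu}T^{\mu\nu}}$, the field equations of [1, 4] again have this form. With $r_\gamma=\sqrt{1+3(\gamma-1)^2}$,

$$
\rho_e=\kappa^2\rho\Big[1+\frac{4\beta(\gamma-1)}{r_\gamma}\Big],\qquad\gamma_e=\gamma\,\frac{r_\gamma+\beta(3\gamma-2)}{r_\gamma+4\beta(\gamma-1)} .\tag{7}
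$$

### 3.4 $f(Q,T)$ gravity

Let $f=\mu Q^{n+1}+\nu T$ on the cosmological branch $Q>0$. We take $n\ge0$, so that $f_Q$ is finite at $Q=0$, and $\mu<0$, so that $F>0$.

The metric equations [5] read

$$
|\mu|\,\mathcal G_{\mu\nu}=(\kappa^2+\nu)T_{\mu\nu}+\nu(T/2-p)g_{\mu\nu},
$$

where $\mathcal G_{\mu\nu}$ is the Euler–Lagrange tensor of $-Q^{n+1}$. For $n=0$ it is the Einstein tensor. The effective fluid has

$$
\rho_e=\frac{2\kappa^2+\nu(4-\gamma)}{2|\mu|}\rho,\qquad\gamma_e=\frac{2\gamma(\kappa^2+\nu)}{2\kappa^2+\nu(4-\gamma)} .\tag{8}
$$

The fluid does not couple to the connection. By diffeomorphism invariance, the connection equation is then equivalent to the vanishing of the Levi-Civita divergence of $\mathcal G_{\mu\nu}$. Given the metric equations, it holds exactly when $\rho_e=\rho_0a^{-3\gamma_e}$.

All field equations therefore follow from

$$
L=-Na^3\big[\tfrac12Q^{n+1}+\rho_0a^{-3\gamma_e}\big].\tag{9}
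$$

The models (6) and (7) are the case $n=0$. We assume $\rho_e>0$ throughout.

## 4. Exact Waves in the Non-minimally Coupled Models

We begin with $f(Q,T)$ gravity, since the other models use the same estimates. The letters $c,C$ denote positive constants that may depend on the solution. We write $f\simeq g$ if $f/g\to1$, and $f\sim g$ if $f/g$ has a finite positive limit.

### 4.1 Waveform in $f(Q,T)$ gravity

#### The evolution system

Define

$$
s=2n+1,\qquad\epsilon=\frac{3\gamma_e}{2n+2},\qquad\delta=3-s\epsilon,\qquad b=\frac{\epsilon-1}2,\qquad\Sigma_*=\frac\delta2-b=\frac{4-3\gamma_e}2 .
$$

Varying $N$ in (9) gives $sQ^{n+1}-(s+1)VQ^n=2\rho_e$. Let $\bar H\propto a^{-\epsilon}$ be the FRW Hubble rate, defined by $s(6\bar H^2)^{n+1}=2\rho_e$. Put

$$
\tau=\ln a,\qquad q=\frac Q{6\bar H^2},\qquad u=\frac k{\sqrt{12}\,a_\parallel\bar H}\propto e^{2b\tau+2B},\qquad Y=u\sinh h .
$$

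The constraint becomes $Y^2=\frac s{s+1}(q-q^{-n})$. It determines $q\ge1$ as an analytic function of $Y$. Set

$$
\Phi=q^{2n}(q-Y^2)=\frac{q^s+sq^n}{s+1},\qquad G=q^{2n}Y^2=s(\Phi-q^n).\tag{10}
$$

Differentiation gives $d\Phi/d(Y^2)=q^{2n}$. It follows that

$$
Y^2\le\Phi-1\le G\le s(\Phi-1),\qquad q\le1+2Y^2,\qquad q^s\le(s+1)\Phi .\tag{11}
$$

Let $(P,X,Z)=q^n\bar H^{-1}(H,\dot B,\dot h/\sqrt{12})$. By (2),

$$
P^2=X^2+Z^2+\Phi\ge1 .\tag{12}
$$

So $H$ never vanishes, and we take $H>0$. A prime denotes $d/d\tau$. The $B$ equation is $(a^3F\dot B)^{\displaystyle\cdot}=-a^3FV/3$. Since $a^3FH\propto e^{\delta\tau}P$, this equation and (3) give

$$
\begin{gathered}
B'=\Sigma:=\frac XP,\qquad h'=\frac{\sqrt{12}\,Z}P,\qquad X'=-\delta X-\frac{2G}P,\\
Y'=\omega Z+2(b+\Sigma)Y,\qquad Z'=-\omega q^{2n}Y-\delta Z,\qquad\omega=\frac{\sqrt{12}\,u\cosh h}P .
\end{gathered}\tag{13}
$$

The $a$ equation follows from these by time-reparametrization invariance.

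Define the wave energy $E=Z^2+\Phi-1$, and put $U=Z\tanh h/\sqrt3$. Then

$$
\begin{gathered}
E'=4(b+\Sigma)G-2\delta Z^2,\qquad PP'=2bG-\delta(X^2+Z^2),\\
U'=-\delta U+\frac2P\big(Z^2\,\mathrm{sech}^2h-G\big).
\end{gathered}\tag{14}
$$

The initial data $(B,h,X,Z)\in\mathbb R^4$ are arbitrary. Since $|B'|<1$ and $|h'|<\sqrt{12}$, the forcing terms for $X$ and $Z$ are bounded on finite intervals. Every solution therefore exists for all $\tau$. If $h\not\equiv0$, uniqueness gives $E>0$ at all times.

For an oscillating wave, the amplitude $\mathcal A$ is $|h|$ at successive extrema. The frequency $\varpi$ is $\pi$ divided by the proper time between successive zeros.

**Theorem 1.** *Let $\gamma_1=\frac23(n+1)$ and $\gamma_2=\frac{2n+2}{2n+1}$. Expanding solutions of (9) with $h\not\equiv0$ behave as follows when $a\to\infty$.*

*(i) **Freezing.** If $\gamma_e<\min(\gamma_1,\gamma_2)$, then $h$ converges. The limit is non-zero for almost all data.*

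*(ii) **Decay.** Let $n<1$. If $\gamma_e=\gamma_1$, then $h\to0$. If $\gamma_1<\gamma_e<4/3$, then*

$$
\mathcal A\sim a^{-(1-n\epsilon)},\qquad\varpi\simeq k/a_\parallel\sim a^{-1}.
$$

*If $\gamma_e=4/3$, then $\mathcal A\sim a^{-(1-n\epsilon)}\sqrt{\ln a}$ and $\varpi\sim(a\ln a)^{-1}$.*

*(iii) **Locking.** If $n<1$ and $4/3<\gamma_e<\gamma_2$, then $\Sigma\to\Sigma_*$, $E\to E_*>0$, and*

$$
\mathcal A\sim a^{-\delta},\qquad\varpi\simeq v_{\rm ph}\,k/a_\parallel\sim a^{-3(\gamma_e-1)}.
$$

*The constants $E_*$ and $v_{\rm ph}$ depend only on $n$ and $\gamma_e$. For $n>0$, $v_{\rm ph}>1$.*

*(iv) **Growth.** If $n>0$ and $\gamma_e\ge\gamma_2$, then $|h|\sim\ln a$ for almost all data.*

For $n>0$ these cases exhaust all values of $\gamma_e$. Note that $\gamma_e<\gamma_1$ means $b<0$, and $\gamma_e<\gamma_2$ means $\delta>0$.

#### Two lemmas

A hat multiplies $P,X,Y,Z,U$ by $e^{\delta\tau}$, and multiplies $E,G$ by $e^{2\delta\tau}$.

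**Lemma 1.** *The data for which $\hat X$ and $\hat Z$ stay bounded, while $h$ or $\hat Z$ decays exponentially, form a null set.*

*Proof.* System (13) is Hamiltonian in the pairs $(B,\hat X)$ and $(h/\sqrt{12},\hat Z)$, with Hamiltonian $(\hat X^2+\hat Z^2+e^{2\delta\tau}\Phi)^{1/2}$. Its flow therefore preserves volume. Fix bounds on the data and on the constants in the hypothesis. At time $\tau$ the corresponding solutions lie in a box of volume $O(\tau^2e^{-c\tau})$, which tends to zero. A countable union over the bounds finishes the proof. ∎

The second lemma allows error terms, which are needed in Section 4.3.

**Lemma 2.** *Let $b>0$ and $0<\delta\le2(1-b)$. Suppose that $\hat P\ge ce^{\delta\tau}$ and $B'=\Sigma=\hat X/\hat P$. Suppose also that some function $v\ge0$ satisfies $\Sigma^2+v^2\le1$, $|\hat U|\le Cv\hat P$, and*

$$
(\hat P+b\hat X)'=\hat P\,[\delta(1-\Sigma^2-v^2)+o(1)],\qquad(\hat X-\hat U)'=\hat P\,[O(v^2)+o(1)].
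$$

*Then $\hat Pe^{-(\delta+2b)\tau-2B}=O(e^{-c\tau})$.*

*Proof.* Put $u=e^{2b\tau+2B}$, $\theta=\delta b/[2(1-b^2)]<1/2$ and $M=(\hat P+b\hat X)e^{-\delta\tau}u^{-\theta}$. The identity $(1+b\Sigma)^2-(1-b^2)(1-\Sigma^2)=(\Sigma+b)^2$ gives

$$
(\ln M)'=-\frac\delta{1+b\Sigma}\Big[\frac{(\Sigma+b)^2}{1-b^2}+v^2\Big]+o(1)\le-c\Delta^2+o(1),\tag{15}
$$

where $\Delta^2=(\Sigma+b)^2+v^2$.

The ratio $r=(\hat X-\hat U)/(\hat P+b\hat X)$ is bounded and equals $-b/(1-b^2)+O(\Delta)$. Hence

$$
r'=\frac{O(v^2)-\delta r(1-\Sigma^2-v^2)}{1+b\Sigma}+o(1)=2\theta+O(\Delta)+o(1)\ge\theta-C\Delta^2+o(1).
$$

Because $r$ is bounded, $\int^\tau\Delta^2\ge c\tau-C$. By (15), $M$ decays exponentially, so

$$
c\le e^{-\delta\tau}\hat P\le Cu^\theta e^{-c\tau}.
$$

Thus $u\to\infty$, and dividing by $u$ proves the claim. ∎

#### Proof of Theorem 1

**Step 1: $b<0<\delta$.** As in Wald's no-hair argument [16], equations (11), (12) and (14) give $(P^2-1)'\le-c(P^2-1)$. So $X$ and $Z$ decay exponentially, and $B$ and $h$ converge.

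Suppose that $h\to0$. If $Z=O(e^{-r\tau})$ with $r>0$, then $h=O(e^{-r\tau})$ and $\hat Z'=O(e^{(\delta-r+4b)\tau})$. Either this is integrable, or $r$ can be increased by $2|b|$. After finitely many steps, $\hat Z$ is bounded and $h=O(e^{-\delta\tau})$. Then $\hat X'$ is integrable, and Lemma 1 applies. This proves (i).

**Step 2: $b=0<\delta$.** By (14), $P$ is bounded and $Z^2$ is integrable. Since

$$
(X-U)'=-\delta(X-U)-2Z^2\,\mathrm{sech}^2h/P,
$$

$X-U$ is absolutely integrable. But $(X-U)/P=(B-\frac16\ln\cosh h)'$, so $u\sim\cosh^{1/3}h$. As $Y$ is bounded, so are $h$ and $B$.

The system is autonomous for $b=0$, so $Z'$ and $Z''$ are bounded. Therefore $Z\to0$ and $Z'\to0$. Equation (13) now gives $h\to0$.

**Step 3: averaging when $b>0$ and $\delta>0$.** In this range $1\le s<3$, $|\Sigma_*|<1$ and $\delta\le2(1-b)$. By (13) and (14), Lemma 2 applies with $v=|Z|/P$, and gives $P/u=O(e^{-c\tau})$. Since $|Y|\le P$, both $h$ and $1/\omega$ decay exponentially.

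The quantities $\omega'/\omega$, $\Sigma'$ and $E'/E$ are bounded. Also $\hat X'\le0$, so

$$
\Sigma\le Ce^{-\delta\tau}.\tag{16}
$$

Write $f_1\approx f_2$ when $\int_\tau^\infty(f_1-f_2)=O(e^{-c\tau})$. For a weight $w$ with $|w|+|w'|\le C/E$, equation (13) and $|YZ|\le E/2$ give

$$
(wYZ/\omega)'=w(Z^2-G)+O(1/\omega),\qquad\text{so}\qquad wZ^2\approx wG.\tag{17}
$$

Let $g$ be a fixed convex combination of $G$ and $Z^2$ with positive coefficients. By (11), $cE\le g\le CE$. Apply (17) to $E'/E$ and to the exact equation

$$
(\mathrm{artanh}\,\Sigma)'=-\delta\Sigma-\frac{2(1+b\Sigma)G-\delta\Sigma Z^2}{1+E}.
$$

We obtain functions $\tilde E=E\,(1+O(e^{-c\tau}))$ and $\eta=\mathrm{artanh}\,\Sigma+O(e^{-c\tau})$ such that

$$
(\ln\tilde E)'=4(\Sigma-\Sigma_*)\frac gE,\qquad\eta'=-\delta\Sigma-2(1-\Sigma_*\Sigma)\frac g{1+E}.\tag{18}
$$

In the time $d\vartheta=\omega\,d\tau$, the pair $(Y,Z)$ follows the vector field $D=Z\partial_Y-q^{2n}Y\partial_Z$, up to terms $O(\sqrt E/\omega)$. The orbits of $D$ are the closed level curves of $E$. The proper time element is $q^na_\parallel\,d\vartheta/(k\cosh h)$. Whenever $E$ converges, continuous dependence over one period therefore gives

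$$
\mathcal A\simeq\frac{Y_{\max}(E)}u,\qquad\frac{\varpi a_\parallel}k\simeq2\pi\Big(\oint\frac{q^n\,dY}Z\Big)^{-1}.\tag{19}
$$

If $E\to0$, we first rescale $(Y,Z)$ by $\sqrt E$. The right sides then reduce to $\sqrt E/u$ and $1$.

**Step 4: $\Sigma_*\ge0$.** Choose $g=(G+Z^2)/2$, so that $2g/E=1+O(E)$ for small $E$.

Let $\Sigma_*>0$. By (16) and (18), $E$ decays exponentially, and by (13) so does $X$. Hence $B$ converges and $E\sim e^{-2\Sigma_*\tau}$. Since $\Sigma_*+2b=1-n\epsilon$, equation (19) gives the stated rates.

Let $\Sigma_*=0$. By (16), $\ln\tilde E$ has a limit in $[-\infty,\infty)$. A finite limit would make $|\Sigma|$ integrable. The second equation in (18) would then force $\Sigma\to-1$, a contradiction. Thus $E\to0$, and so $\Sigma\to0$ and $\ln E=o(\tau)$.

The ratio $z=\eta/\tilde E$ now obeys $z'=-(\delta+o(1))z-1+o(1)$. Hence $\Sigma\simeq-E/\delta$ and $(1/\tilde E)'\to2/\delta$, which gives $E\simeq\delta/(2\tau)$. Finally $(\ln\tilde E-2B)'=O(\tau^{-2})$, so $e^{2B}\sim1/\tau$. With (19) and Step 2, this proves (ii).

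**Step 5: bounds on $E$ when $\Sigma_*<0$.** Now choose

$$
g=\frac{G+sZ^2}{s+1}=\frac s{s+1}(1+E-q^n).
$$

By (11), $q^n=o(E)$ as $E\to\infty$. In this limit the right side of the $\eta$ equation tends, uniformly in $\Sigma$, to

$$
-\frac{2s+(3-s)\Sigma}{s+1}\le-\frac{(3-s)(1+\Sigma)}{s+1}.
$$

Fix $\Sigma_0\in(-1,\Sigma_*)$. There is an $E_2$ such that $\eta'\le-c$ whenever $E\ge E_2$ and $\Sigma\ge\Sigma_0$. By (16), $\eta$ is bounded above. So on any late interval where $E\ge E_2$, $\Sigma$ falls below $\Sigma_*$ after a uniformly bounded delay and stays below it. From then on $\tilde E$ decreases. Since $(\ln\tilde E)'$ is bounded, $E$ is bounded above. By (13), $X$ and $P$ are bounded too.

Next choose $E_1>0$ with $3sE_1<\delta|\Sigma_*|$. On an interval where $E\le E_1$, we have $X'\ge-\delta X-2sE_1$. After a uniformly bounded delay $\Sigma>\Sigma_*$, and $\tilde E$ increases. Hence $E$ is also bounded away from zero.

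**Step 6: convergence when $\Sigma_*<0$.** Let $I(E)=\oint Z\,dY$. The period of $D$ is $2\,dI/dE$, so the orbit average of $Z^2$ is $\bar g=I/(2\,dI/dE)$.

On the compact annulus found in Step 5 there is a smooth function $\psi$ with $D\psi=Z^2-\bar g$. Repeating (17) with $\psi$ in place of $YZ$ shows that (18) also holds with $g=\bar g(E)$, and that

$$
(\ln I)'\approx2(\Sigma-\Sigma_*).\tag{20}
$$

We also have $(\hat P-\Sigma_*\hat X)'=\delta\hat P(\Phi+G)/P^2$. Using (17), (20) and the algebra of (15) with $b$ replaced by $-\Sigma_*$, we find

$$
\Big[\ln(P-\Sigma_*X)+\frac{\delta\Sigma_*\ln I}{2(1-\Sigma_*^2)}\Big]'\approx-\frac{\delta(\Sigma-\Sigma_*)^2}{(1-\Sigma_*^2)(1-\Sigma_*\Sigma)} .
$$

The bracket is bounded, so $(\Sigma-\Sigma_*)^2$ is integrable. As $\Sigma'$ is bounded, $\Sigma\to\Sigma_*$. With $g=\bar g$, the function $\eta'$ is uniformly continuous, and hence tends to zero. Thus

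$$
\frac{\bar g(E)}{1+E}\longrightarrow\frac{\delta|\Sigma_*|}{2(1-\Sigma_*^2)} .\tag{21}
$$

We claim that the left side is strictly increasing in $E$. By (10), $G/\Phi$ increases with $q$, so $\ln\Phi$ is convex in $\ln Y$. The region $Z^2+\Phi\le1+E$, with $Y,Z>0$, is therefore convex in the variables $(\ln Y,\ln Z,\ln(1+E))$.

Prékopa's theorem [17] states that marginals of log-concave functions are log-concave. Applied to $YZ$ times the indicator of this region, it shows that $\ln I$ is concave in $\ln(1+E)$. Its slope is $(1+E)/(2\bar g)$, so $\bar g/(1+E)$ is non-decreasing. This function is also analytic, positive, and tends to zero with $E$. The claim follows.

Hence $E$ converges to the unique root $E_*$ of (21). By (20), $B-\Sigma_*\tau$ converges. So $u\sim a^\delta$ and $a_\parallel\sim a^{3\gamma_e-3}$, and (19) gives the rates and the constant $v_{\rm ph}$.

For $n>0$, put $\zeta=\int_0^Yq^n\,dY$. For $Y>0$ we have $d\Phi/d\zeta=2q^nY>2\zeta$. Thus $Z^2>\zeta_{\max}^2-\zeta^2$ between the turning points, and $\oint d\zeta/Z<2\pi$. So $v_{\rm ph}>1$, which completes (iii).

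**Step 7: $n>0$ and $\delta\le0$.** Put $b_0=b+\delta/(2s)=(3-s)/(2s)$. Since $s>1$, we have $|b_0|<1$, so $J=\hat P+b_0\hat X$ is comparable to $\hat P$. Equations (10), (13) and (14) give

$$
J'=\frac{\delta e^{2\delta\tau}q^n}{\hat P},\qquad\hat X'=-\frac{2\hat G}{\hat P},\qquad\hat E'=4(b_0+\Sigma)\hat G+2\delta e^{2\delta\tau}(q^n-1).\tag{22}
$$

Thus $J$ and $\hat X$ are monotone and bounded, and $\hat P$ has a limit $\hat P_\infty$. By (11),

$$
e^{2\delta\tau}q^n\le Ce^{\delta(1+1/s)\tau}\hat P^{\,1-1/s}.\tag{23}
$$

We show that either $|h|\sim\tau$ or $\hat Z$ decays exponentially. Lemma 1 then gives (iv).

Suppose $\hat P_\infty=0$. Then $\delta<0$, and $-(J^{1+1/s})'\le Ce^{\delta(1+1/s)\tau}$. Integrating to infinity gives $J=O(e^{\delta\tau})$, so $\hat Z$ decays exponentially.

Suppose $\hat P_\infty>0$. Then $\Sigma$ has a limit $\Sigma_\infty$, and $\hat G$ is integrable. Since $\hat U$ is bounded, (14) shows that $\hat Z^2\,\mathrm{sech}^2h$ is integrable and that $\hat U$ converges. Now $(\ln\cosh h)'=6\hat U/\hat P$, so the limit of $\hat U$ is non-negative. If it is positive, then $|h|\sim\tau$.

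It remains to treat $\hat U\to0$, in which case $h=o(\tau)$. The quantity $\hat E=\hat P^2-\hat X^2-e^{2\delta\tau}$ converges, and

$$
0\le\hat E-3\hat U^2\le\hat Z^2\,\mathrm{sech}^2h+\hat G.
$$

The right side is integrable, so $\hat E\to0$. For $\delta<0$ this forces $\Sigma_\infty=\pm1$. Three cases remain.

- *$b_0+\Sigma_\infty<0$.* Then $e^{2\delta\tau}|Y|^{2s}\le e^{[4s(b_0+\Sigma_\infty)+o(1)]\tau}$. Since $G\le C(Y^2+|Y|^{2s})$ and $\delta\le0$, $\hat G$ decays exponentially. As $|\hat E'|\le C\hat G$, so does $\hat E\ge\hat Z^2$.
- *$\delta<0$ and $\Sigma_\infty=1$.* By (22) and (23), $\hat E'\ge-Ce^{\delta(1+1/s)\tau}$ at late times. Integrating to infinity shows that $\hat E$ decays exponentially.
- *$\delta=0$ and $b_0+\Sigma_\infty\ge0$.* Here $J$ is constant and $\hat X/J=\Sigma/(1+b_0\Sigma)$, so $\Sigma$ is non-increasing. Then $\hat E'\ge0$ at all times, which contradicts $0<\hat E\to0$.

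This completes the proof of Theorem 1. ∎

#### Comparison with linear theory

For every $\gamma_e>\gamma_1$, linear theory predicts $\mathcal A\sim1/(a\sqrt F)\sim a^{-(1-n\epsilon)}$ and unit phase velocity. In the locked regime the exact amplitude exceeds this by the unbounded factor $a^{(3\gamma_e-4)/2}$, however weak the initial wave. For $n>0$ the phase velocity also stays above one, although the strain tends to zero. It is the ratio of frequency to wavenumber, and we make no claim about signal speeds.

The difference is greatest when

$$
0<n<1,\qquad\gamma_2\le\gamma_e<\frac{2(n+1)}{3n}.
$$

There **every linear wave decays, while almost every exact wave grows without bound**. The growth lasts for infinite proper time, because $1/H\ge ca^{\delta+\epsilon}$ and $\delta+\epsilon=3-2n\epsilon>0$.

For example, radiation with $n=1/2$ and $\nu=-3\kappa^2/8$ has $\gamma_e=5/3$. Linear theory gives $\mathcal A\sim a^{-1/6}$, whereas almost every exact wave has $|h|\sim\ln a$.

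For $n\ge1$ only cases (i) and (iv) occur. Decaying waves then form a null set for every equation of state.

### 4.2 Waveform in $f(R,T)$ and $f(R,T_{\mu\nu}T^{\mu\nu})$ gravity

These models have $n=0$, so Theorem 1 covers $\gamma_e<2$, with thresholds at $2/3$ and $4/3$. Here $\bar g=E/2$, and (21) gives $E/P^2\to-\Sigma_*(1+\Sigma_*)$. This agrees with Theorem 3.3 of [12]. The logarithmic laws of Step 4 agree with its Theorem 3.2.

By (6), waves in a radiation universe lock for $-\kappa^2/4<\lambda<0$, and follow the linear law for $\lambda>0$. By (7), they lock for every $\beta>0$.

Unbounded growth is impossible in these models. Indeed, (3) gives

$$
\Big[\frac{a_\parallel^2\dot h^2}{k^2}+\sinh^2h\Big]^{\displaystyle\cdot}=-\frac{2a_\parallel^2\dot h^2}{k^2}\,\big[\ln(Fa_\perp^2)\big]^{\displaystyle\cdot},
$$

where $F$ is constant and $(\ln a_\perp)'=1+\Sigma>0$.

### 4.3 Waveform in the non-minimally coupled scalar theory

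Apply the $n=0$ variables to (5), now with $\tau=\ln(a\sqrt F)$ and $S=P\sigma'$. Then $\delta=3\alpha/(\alpha+1)>2$ and $b=1-\delta/2<0$. Equations (13) remain valid, as do the $E$ and $U$ equations in (14), with $G=Y^2$ and $E=Y^2+Z^2$. The remaining equations are

$$
\begin{gathered}
P^2=X^2+S^2+E+W,\qquad P'=-\delta P+\frac{\delta W+2Y^2}P,\qquad S'=-\delta S+\frac{\ell W}P,\\
\ell=-\frac12\frac{d\ln W}{d\sigma}=\frac1{\alpha+1}\Big(\alpha-1-\frac\alpha{F-1}\Big).
\end{gathered}\tag{24}
$$

The function $\ell$ increases from $-\infty$ to $m\delta$, where $m=(\alpha-1)/(3\alpha)\in(0,1)$. It vanishes at $F_*=e^{2\sigma_*}=(2\alpha-1)/(\alpha-1)$, which is the power-law background of [1, 2].

**Theorem 2.** *Let $\alpha>2$ or $\alpha<-1$, and put $\alpha_c=1+\sqrt{3/2}$. Every solution with $a\sqrt F$ increasing and $h\not\equiv0$ does exactly one of the following.*

*(a) $F\to1$ at finite $a$. There $R^\alpha\to\infty$, and $h$ has a finite limit.*

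*(b) $F\to F_*$ and $h$ converges. These solutions form a null set.*

*(c) $F\to\infty$. If $\alpha<-1$ or $\alpha>\alpha_c$, then $h$ converges and eventually has no zeros. If $2<\alpha<\alpha_c$, the wave oscillates forever, with*

$$
\mathcal A\sim\frac1{a\sqrt F}=a^{-3\alpha/(2\alpha+1)+o(1)},\qquad\varpi\sim a^{-1}.
$$

*Cases (a) and (c) each contain an open set of data.*

*Proof.* Write $\hat S=e^{\delta\tau}S$ and $\hat W=e^{2\delta\tau}W$. The equations give

$$
(\hat P+\hat X)'=\frac{\delta\hat W}{\hat P},\qquad\hat S'=\frac{\ell\hat W}{\hat P},\qquad\hat E'=4(1+\Sigma)\hat Y^2.\tag{25}
$$

By (24), $P$ is non-increasing and $P^2\ge W$. The derivatives $\sigma',B',h'$ are bounded. So a solution can end at finite $\tau$ only if $\sigma\to0$. By (25), the open regions

$$
\mathcal R_\pm=\{\pm(\sigma-\sigma_*)>0,\ \pm S>0\}
$$

are forward invariant.

Suppose $\sigma$ has a finite positive limit as $\tau\to\infty$. Then $P$ has a positive limit, and $S$ tends to the limit of $\ell W/(\delta P)$. Since $\sigma'=S/P$, the limit of $\sigma$ must be $\sigma_*$.

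*Orbits entering $\mathcal R_-$.* Here $\ell\le-c$, so (25) gives $-\hat S\ge c(\hat P+\hat X)$. Hence

$$
(\ln\hat P)'\le\delta(1-\Sigma^2)\le C|\sigma'|.
$$

As $\sigma$ is monotone and bounded, $\hat P$ is bounded. Therefore $\sigma'\le-c$, and $\sigma$ reaches zero at finite $\tau$. With (4), this is case (a).

*Orbits entering neither region.* Here $|\sigma-\sigma_*|$ is non-increasing, so $\sigma\to\sigma_*$. Also

$$
(X^2+E)'=4bY^2-2\delta(X^2+Z^2),
$$

so $X^2+E$ decays exponentially, and $B$ and $h$ converge.

In the variables $(\sigma,S,X,Z,u,h)$ the system is autonomous, and the orbit converges to a point of the line of equilibria $(\sigma_*,0,0,0,0,h)$. Each of these has a positive eigenvalue, since $d\ell/d\sigma>0$. The orbit thus eventually lies in one of countably many local center-stable manifolds of positive codimension. This gives (b).

*Orbits entering $\mathcal R_+$.* Here $\sigma\to\infty$ and $W\sim e^{-2m\delta\sigma}$. Since $\sigma'<1$, the bound $\hat P\ge\hat W^{1/2}$ shows that $\hat P$ grows exponentially. Both $\hat S-m\hat P$ and $\hat X$ are non-increasing. Therefore $\sigma\le m\tau+C$ and $B\le C$. With (25), this gives

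$$
\hat P\ge ce^{\delta_1\tau},\qquad\hat E\le Ce^{4\tau},\qquad\delta_1=\delta(1-m^2)=\frac{(4\alpha-1)(2\alpha+1)}{3\alpha(\alpha+1)} .\tag{26}
$$

We have $\delta_1>2$ exactly when $2\alpha^2-4\alpha-1>0$, that is, when $\alpha<-1$ or $\alpha>\alpha_c$. In that case $h'$ decays exponentially, so $h$ converges.

Suppose $|h|$ attains its maximum $h_0$ between two consecutive zeros at $\tau_0$. Up to the next zero, $|\hat Z'|\le Ch_0e^{(4-\delta_1)\tau}$. Integrating twice gives $h_0\le Ch_0e^{(2-\delta_1)\tau_0}$, which is impossible for large $\tau_0$.

Now let $2<\alpha<\alpha_c$, so that $1<\delta_1<2$. Put $\Gamma=(1-m^2)^{-1}$ and $b_1=1-\delta_1/2$, and define

$$
\begin{gathered}
\tau_1=\Gamma(\tau-m\sigma),\qquad B_1=\tau+B-\tau_1,\qquad\hat P_1=\Gamma(\hat P-m\hat S),\qquad\hat X_1=\hat P+\hat X-\hat P_1,\\
\hat U_1=\Gamma\hat U,\qquad\hat P_1^2v_1^2=\Gamma\big[\hat Z^2+(\hat S-m\hat P-m\hat X)^2\big].
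\end{gathered}
$$

Then $d\tau_1/d\tau=\hat P_1/\hat P$ lies between positive constants, and $\hat P_1\ge c\hat W^{1/2}\ge ce^{\delta_1\tau_1}$. The constraint becomes

$$
\hat P_1^2(1-v_1^2)-\hat X_1^2=\Gamma(\hat W+\hat Y^2).
$$

Since $\ell\to m\delta$,

$$
\hat P_1\frac{d\hat P_1}{d\tau_1}=\Gamma(\delta_1\hat W+2\hat Y^2)+o(\hat W),\qquad\hat P_1\frac{d\hat X_1}{d\tau_1}=-2\Gamma\hat Y^2+o(\hat W).
$$

Together with the $U$ equation, these are the hypotheses of Lemma 2 for the quantities with subscript 1. The lemma gives $\hat Pe^{-2(\tau+B)}=O(e^{-c\tau})$, which means $P/u=O(e^{-c\tau})$.

So (17) applies, and (25) yields $\hat E\sim e^{2(\tau+B)}$. Then $|\hat X'|\le Ce^{(2-\delta_1)\tau}$. Since $\delta_1>1$, $\Sigma$ decays exponentially and $B$ converges.

The field $D$ is now a harmonic oscillator, so (19) holds after rescaling by $\sqrt E$. It gives $\mathcal A\sim e^{-\tau}$ and $\varpi a_\parallel/k\to1$, and the second relation holds in either frame. Finally, (25) gives $\hat S/(\hat P+\hat X)\to m$. Hence $\sigma'\to m$ and $\ln a\simeq(1-m)\tau$, which completes (c). ∎

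As a check, insert $a\propto t^j$ into the coupling term of the FRW equation, Eq. (7) of [2]. That term vanishes for $j=(\alpha+1)(2\alpha+1)/(7\alpha+2)$, and this exponent crosses one at $\alpha_c$. The threshold for the waves is thus the onset of acceleration in the coupling-dominated universe.

## 5. Conclusions

We have replaced the test waves of [1] by exact solutions and determined their fate without any assumption of small amplitude. Decay is one of several outcomes.

In $f(Q,T)=\mu Q^{n+1}+\nu T$ gravity, the thresholds $\frac23(n+1)$, $\frac43$ and $\frac{2n+2}{2n+1}$ of the effective equation of state separate freezing, decay, locking and growth. They meet at $n=1$, and from there on almost no wave decays. Anharmonic locking and unbounded growth have no counterpart in GR, and they show that the linear damping law can fail for arbitrarily weak waves. In the scalar theory the power-law background is a saddle, and the coupling-dominated solutions have their own threshold $\alpha_c$.

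The results concern the symmetry class (1) and, in $f(Q,T)$ gravity, the coincident connection. We have not classified $n<0$, the range $\gamma_e\ge2$ at $n=0$, or the waveform in case (c) at $\alpha=\alpha_c$. We make no claim of stability under perturbations that break the symmetry, for which these theories have known difficulties [18, 19].
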